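\documentclass[12pt]{article}
\oddsidemargin = \evensidemargin
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{\bf Inherent Global Stabilization \\ of Randomly Updated Logistic Maps \\
on Directed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Logistic maps on strongly connected directed networks are considered with regard
to the stabilization of their unstable fixed point by coupling alone. Sites are
updated at random, either one at a time or independently with probability
$p<1$. The exact coupling strength beyond which the nonlinear system converges
exponentially in mean square, on every network and from every positive initial
state, is derived in closed form. For the fully chaotic map and single-site
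updating it equals $7/13$. The smaller value $1/2$, known from simulations on
lattices, is proved to be the onset of almost sure stabilization if and only if
the coupling obeys detailed balance.
\end{abstract}

\section{Introduction}

A coupled map lattice (CML) consists of continuous variables which sit on
discrete sites and evolve in discrete time under a local map and an interaction
with other sites (see Kaneko [1993]). One effect of the interaction is that a
fixed point which repels the orbits of an isolated map can attract those of the
coupled system, although no controller acts on it. Atmanspacher \& Scheingraber
[2005] called this effect inherent global stabilization.

Their model extends to a weighted directed network of $n\ge2$ sites as follows.
When site $i$ is updated, its state is replaced according to
\begin{equation}\label{model}
x_i\ \longmapsto\ (1-\eps)f(x_i)+\eps\sum_{j=1}^nP_{ij}x_j ,
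\qquad f(x)=rx(1-x).
\end{equation}
Throughout, $0<\eps<1$ and $3<r\le4$, so that the fixed point $x_c=1-1/r$ of $f$
is unstable. By a \emph{network} we mean an irreducible matrix $P$ with
nonnegative entries, unit row sums and zero diagonal. Its stationary
distribution is denoted by $\pi$. The network obeys \emph{detailed balance} if
$\pi_iP_{ij}=\pi_jP_{ji}$ for all $i,j$. This holds for averages over von
Neumann or Moore neighborhoods and for all undirected graphs. It fails, for
instance, as soon as one link acts in a single direction.

The behavior of CMLs is sensitive to the timing of the updates (Lumer \& Nicolis
[1994], Abramson \& Zanette [1998], Mehta \& Sinha [2000]). We treat a family of
random rules with a parameter $0\le p<1$. For $p>0$, each site is selected
independently with probability $p$ in each time step, and the selected sites are
updated simultaneously (cf.\ Morita \& Chawanya [2002]). The value $p=0$ stands
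for fully asynchronous updating, in which one uniformly chosen site is updated
per step. Different steps are independent. Synchronous updating is the limit
$p\to1$.

Atmanspacher \& Scheingraber [2005] obtained
\begin{equation}\label{lb}
\eps_{lb}=1-\frac1{r-2}
\end{equation}
as a lower bound for the onset of stabilization. In their simulations of
asynchronous updating, the onset coincided with $\eps_{lb}$ for all four
neighborhoods and all updating sequences examined. With synchronous updating it
was larger, and the von Neumann lattice of order 1 was never stabilized.
Atmanspacher et al.\ [2005] derived the synchronous onset from the spectrum of
the (undirected) graph. For the asynchronous case they offered a heuristic
argument: the contributions of the neighbors should cancel because their signs
are random. Gonz\'alez-Avella \& Anteneodo [2016] used the same argument for a
related model.

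The linearization of (\ref{model}) at $x_c$ is an over-relaxation scheme, and so
results from numerical analysis and control theory are relevant as well. The
symmetric case is governed by the energy argument behind the Ostrowski--Reich
theorem (Ostrowski [1954]). For nonsymmetric matrices there are convergence
bounds in terms of the absolute values of the entries (Vigna [2014], Frommer \&
Szyld [2022]). In the present setting they require $(1-\eps)(r-2)+\eps<1$, which
never holds. Teke \& Vaidyanathan [2019] and Lale et al.\ [2020] showed that
random asynchronous updates can stabilize an unstable linear system, and gave
mean-square criteria to be evaluated for each given matrix.

In this paper we derive conditions which are both necessary and sufficient,
which refer to the full nonlinear dynamics, and which cover all directed
networks and all $p<1$. They show that $\eps_{lb}$ is not the universal onset for
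asynchronous updating, so that the cancellation argument fails in general.

Section 2 states the results, first for general $p$ and then for fully
asynchronous updating. Section 3 contains the proofs. Section 4 gives a summary
and names the questions left open.

\section{Stabilization Thresholds}

The set $X=(0,1]^n$ is invariant under all updates. We write $u=x-x_c{\bf1}$ for
the deviation from the homogeneous state and $|\cdot|$ for the Euclidean norm.
The system is \emph{globally stabilized} if $u(t)\to0$ almost surely for every
$x(0)\in X$. It is \emph{globally stabilized in mean square} if for every
$\ell>0$ there are $C<\infty$ and $\theta<1$ with
\begin{equation}\label{ms}
\E|u(t)|^2\le C\theta^t|u(0)|^2
\qquad\mbox{for all } t\ge0,\ x(0)\in[\ell,1]^n .
\end{equation}
By the Borel--Cantelli lemma, (\ref{ms}) implies almost sure convergence at an
exponential rate. We use the abbreviations
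\[
a=(1-\eps)(r-2),\qquad \omega=1+a,\qquad S=\sqrt{\omega^2-\eps^2},\qquad
M=\omega I-\eps P .
\]
Note that $a<1$ means $\eps>\eps_{lb}$, that $a+\eps>1$, and that $M$ is
invertible because $\omega>\eps$. The linearized dynamics is
\begin{equation}\label{lin}
u(t+1)=(I-\Xi_tM)\,u(t),\qquad u(t)=A_tu(0),
\end{equation}
where the diagonal matrix $\Xi_t$ has entries 1 at the selected sites and 0
elsewhere.

\subsection{Partially Synchronous Updating}

\begin{theorem}\label{T1}
Let $0\le p<1$. The system is globally stabilized in mean square on every
network if and only if $a<1$ and
\begin{align}
F_1&:=(1-p+pa)S^2-4a^2\ \ge\ 0,\label{F1}\\
F_2&:=2(1-a)-p(1-a^2+\eps^2)\ >\ 0.\label{F2}
\end{align}
These conditions define a threshold $\eps_*(r,p)\in(\eps_{lb},1)$: they hold for
$\eps>\eps_*$ and fail for $\eps<\eps_*$. Let $p_0=(1+(r-2)^2)/(r-1)^2$. For
$p\le p_0$ the threshold is given by $F_1=0$ and is approached by long directed
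rings. For $p\ge p_0$ it is given by $F_2=0$ and is attained by a pair of
mutually coupled sites.
\end{theorem}

Here the directed ring of length $n$ is the network with $P_{i,i+1}=1$, indices
being taken modulo $n$. Both $F_1=0$ and $F_2=0$ reduce to equations of degree at
most two in $\eps$. For fully asynchronous updating,
\begin{equation}\label{star0}
\eps_*(r,0)=1-\frac{2(r-1)}{1+3(r-2)^2},\qquad \eps_*(4,0)=\frac7{13}.
\end{equation}
For $r=4$ and general $p$,
\[
1-\eps_*(4,p)=
\begin{cases}
\dfrac{12(1-p)}{13-9p+\sqrt{169-378p+225p^2}}, & p\le 5/9,\\[3ex]
\dfrac{2(1-p)}{2-p+\sqrt{4-10p+7p^2}}, & p\ge 5/9 .
\end{cases}
\]
The branches meet at $\eps_*=3/5$, and $\eps_*\to1$ as $p\to1$. Since $\eps_*<1$
for each $p<1$, an arbitrarily small amount of asynchrony removes the
exceptional status of the von Neumann lattice of order 1.

The proof also gives the exact condition for each individual periodic lattice.
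Define
\begin{equation}\label{H}
\mu(z)=\omega-\eps z,\qquad N(z)=2\,\re\mu(z)-p|\mu(z)|^2,\qquad
H(z)=\frac{(1-p)|\mu(z)|^2}{N(z)} .
\end{equation}
If $P$ is translation invariant with eigenvalues $z_1,\dots,z_n$, and
$\eps>\eps_{lb}$, then global stabilization in mean square is equivalent to
\begin{equation}\label{lattice}
N(z_m)>0\quad\mbox{for all }m,\qquad \frac1n\sum_{m=1}^nH(z_m)<1 .
\end{equation}

\subsection{Fully Asynchronous Updating}

For $p=0$ we can also describe almost sure stabilization on a given network. Let
$\lambda=\lim_{t\to\infty}t^{-1}\E\log\|A_t\|$ be the top Lyapunov exponent of
(\ref{lin}). Let the \emph{onset} $\eps_c(P)$ be the infimum of those $\eps_0$
for which the system is globally stabilized at all $\eps\in(\eps_0,1)$.

\begin{theorem}\label{T2}
Let $p=0$ and let $P$ be any network.
\begin{itemize}
\item[(i)] If $\lambda<0$, the system is globally stabilized. If $\lambda>0$,
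then for all but countably many initial states the probability of $u(t)\to0$ is
zero.
\item[(ii)] One has $\eps_{lb}\le\eps_c(P)\le\eps_*(r,0)$, and
$\eps_c(P)=\eps_{lb}$ if and only if $P$ obeys detailed balance. Without
detailed balance there is $\eps_1>\eps_{lb}$ such that $\lambda>0$ for all
$\eps<\eps_1$.
\item[(iii)] Let $\beta=\max_{i,j}P_{ij}$. If $\beta\omega\eps^2<(1-a)S^2$, the
system is globally stabilized in mean square. For $r=4$ it follows that
$\eps_c(P)\le\frac12+\frac\beta{12}$.
\end{itemize}
\end{theorem}

By (ii), the independence of the neighborhood observed by Atmanspacher \&
Scheingraber [2005] reflects the symmetry of their couplings. Every violation of
detailed balance delays the onset. By (iii), the delay is small when each site
averages over many others.

The independence of the updating sequence is lost on directed networks, too. If
a directed ring is swept in the fixed order $1,\dots,n$, the eigenvalues $\zeta$
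of the linearized sweep are the roots of $(\zeta+a)^n=\eps^n\zeta$. For odd $n$,
the inequality $1-a<\eps$ and the intermediate value theorem give a root
$\zeta<-1$. This sequence therefore leaves the fixed point unstable for every
$\eps<1$, whereas random updating stabilizes it globally for
$\eps\ge\eps_*(r,0)$.

\section{Derivation of the Conditions for Stabilization}

\subsection{From Linear Stability to Global Stabilization}

The first step follows a principle used by Bena\"\i m \& Strickler [2019] for
switched vector fields: a locally attracting common fixed point attracts
globally if it is accessible. We have to establish accessibility, and to control
the orbits which come close to the second homogeneous fixed point $x=0$.

A \emph{word} is a finite sequence of single-site updates. A prescribed word of
length $t$ occurs with probability $\alpha^t$, where $\alpha=1/n$ for $p=0$ and
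$\alpha=p(1-p)^{n-1}$ for $p>0$.

\begin{lemma}\label{steer}
If $a<1$, every $x\in X$ can be brought arbitrarily close to $x_c{\bf1}$ by a
word.
\end{lemma}

\begin{proof}
Repeated updates of one site iterate the map $f_m(y)=(1-\eps)f(y)+\eps m$, where
$m\in(0,1]$ is the weighted mean of the other sites. This map has one negative
fixed point $\phi_-$ and one fixed point $\phi(m)\in(0,1)$. The function $\phi$
is continuous and increasing. Since $f_m(m)-m=(1-\eps)(f(m)-m)$, we have
$\phi(x_c)=x_c$, and for $m\ne x_c$ the value $\phi(m)$ lies strictly between $m$
and $x_c$. Hence the iterates of $m'=(m+\phi(m))/2$ converge monotonically to
$x_c$.

Two properties of $f_m$ are needed. First, each orbit in $[0,1]$ has limit
inferior at most $\phi(m)$, because an orbit which stays above $\phi(m)$
decreases to it. Second, the substitution $y=\phi_-+(1-2\phi_-)v$ sends
$y\in[0,1]$ to $v\in(0,1)$ and turns $f_m$ into the logistic map with parameter
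$2-f_m'(\phi(m))>1$. This parameter increases with $m$ and equals $2+a<3$ at
$m=x_c$. Thus it is less than 3 for all $m\le m_1$, with some $m_1>x_c$. For these
$m$, all orbits in $[0,1]$ converge to $\phi(m)$, by the classical result for the
logistic map.

Suppose that all states are at most $L>x_c$, beginning with $L=1$. Visit the
sites in turn and update each until its state is at most $L'$. This is possible
by the first property, since $m\le L$ at each visit and $\phi(L)<L'$. After
finitely many rounds, all states lie in an interval $[l,L]$ with
$0<l<x_c<L\le m_1$. By the second property, a further round can bring each site
into $[l',L']$, since this interval contains $[\phi(l),\phi(L)]$ in its interior.
Repeating this shrinks the interval to $x_c$.
\end{proof}

\begin{lemma}\label{drift}
There are $\eta>0$, $\theta<1$ and $C<\infty$ such that
$\Phi(x)=(\min_ix_i)^{-\eta}$ satisfies $\E\Phi(x(n))\le\theta\Phi(x)+C$ for all
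$x(0)=x\in X$.
\end{lemma}

\begin{proof}
One step multiplies $\min_ix_i$ by at least $\eps$ and $\max_ix_i$ by at most 4.

If $\max_ix_i\le4^{-n}$, all states are at most $1/4$ before each of the first
$n$ steps. As $f(y)\ge2y$ for $y\le1/4$, an updated site receives at least
$2-\eps$ times the current minimum. So the minimum does not decrease, and with
probability at least $\alpha^n$ it grows by the factor $2-\eps$. This gives
$\E\Phi(x(n))\le(1-\alpha^n+\alpha^n(2-\eps)^{-\eta})\Phi(x)$.

Otherwise $x_j>4^{-n}$ for some $j$. By irreducibility, the other sites can be
listed so that each has a positive weight on $j$ or on an earlier site of the
list. Update them in this order and then perform any one further step. The
minimum is then at least $\ell_0=(\eps P_{\min}/4)^n$, where $P_{\min}$ is the
smallest positive entry of $P$. Hence
$\E\Phi(x(n))\le(1-\alpha^n)\eps^{-n\eta}\Phi(x)+\ell_0^{-\eta}$. It remains to
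choose $\eta$ so small that $(1-\alpha^n)\eps^{-n\eta}<1$.
\end{proof}

We call (\ref{lin}) \emph{stable in $s$-th mean} if $\E|A_tu|^s\le C\theta^t|u|^s$
for all $u$ and $t$, with some $\theta<1$.

\begin{lemma}\label{global}
Let $a<1$ and $s>0$. If (\ref{lin}) is stable in $s$-th mean, then there are
$C<\infty$ and $\theta<1$ such that the nonlinear system satisfies
\[
\E|u(t)|^s\le C\theta^t\,|u(0)|^s\,\Phi(x(0))\qquad\mbox{for all }x(0)\in X .
\]
Conversely, for any $a$, (\ref{ms}) implies that (\ref{lin}) is stable in mean
square.
\end{lemma}

\begin{proof}
For fixed $t$ there are finitely many updating sequences, and for each of them
$u(t)=A_tu(0)+O(|u(0)|^2)$. The converse follows by letting $u(0)\to0$ along
rays in (\ref{ms}).

For the direct statement, choose a multiple $k$ of $n$ with
$\E|A_ku|^s\le|u|^s/4$. There is $\delta\in(0,x_c/2)$ such that
$\E|u(k)|^s\le|u(0)|^s/2$ whenever $|u(0)|\le\delta$. Put
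$U(x)=\min(|u|,\delta)^s$. At multiples of $k$, $U$ is a supermartingale, and a
first block of $k$ steps halves its expectation if $|u(0)|\le\delta$.

Iterating Lemma \ref{drift}, we find $\theta_1<1$ and $\Phi_0$ such that
\begin{equation}\label{far}
\E\Phi(x(J))\le\theta_1\Phi(x)\qquad\mbox{if }\Phi(x)>\Phi_0,
\end{equation}
for every positive multiple $J$ of $n$. We enlarge $\Phi_0$ so that the compact
set $\mathcal C=\{x\in X:\Phi(x)\le\Phi_0\}$ contains all $x\in X$ with
$|u|\le\delta$.

The updates are Lipschitz maps fixing $x_c{\bf1}$. By Lemma \ref{steer}, each
$x\in\mathcal C$ is therefore carried into $\{|u|<\delta/2\}$ by a word whose
length is a multiple of $k$. The same word works in a neighborhood of $x$. By
compactness, the lengths can be bounded by one multiple $J$ of $k$. Together with
the supermartingale property this yields
\[
\E U(x(J))\le(1-\gamma)U(x)\quad\mbox{on }\mathcal C,\qquad
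\gamma=\min\{\tfrac12,\ \alpha^J(1-2^{-s})\}.
\]

Now let $W=U(1+\sigma\Phi)$ with a small $\sigma>0$, a weighting familiar from
Hairer \& Mattingly [2011]. For $x\in\mathcal C$ we have
$\Phi(x(J))\le\eps^{-J\eta}\Phi_0$, so that
\[
\E W(x(J))\le(1-\gamma)(1+\sigma\eps^{-J\eta}\Phi_0)\,W(x).
\]
Fix $\sigma$ so that the prefactor is less than 1. For $x\notin\mathcal C$ we
have $U(x)=\delta^s$, and (\ref{far}) gives
\[
\E W(x(J))\le\delta^s(1+\sigma\theta_1\Phi(x))
\le\frac{1+\sigma\theta_1\Phi_0}{1+\sigma\Phi_0}\,W(x).
\]
Thus $\E W$ decays geometrically at multiples of $J$. Since $X$ is bounded, $U$
is comparable to $|u|^s$, and $\Phi\ge1$. The Lipschitz bound covers the
intermediate times.
\end{proof}

\subsection{A Criterion for Stability in Mean Square}

Let $h=p$ for $p>0$ and $h=1/n$ for $p=0$. In both cases the diagonal entries
$\xi_i$ of $\Xi_t$ satisfy $\E\xi_i=h$ and
$\E\xi_i\xi_j=hp+h(1-p)\delta_{ij}$. For a symmetric matrix $Q$ and
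$T=I-\Xi_tM$ it follows that
\begin{equation}\label{step}
Q-\E[T^{\top}QT]=h\left[\mathcal L(Q)-(1-p)M^{\top}{\rm diag}(Q)M\right],
\end{equation}
where $\mathcal L(Q)=M^{\top}Q+QM-pM^{\top}QM$ and ${\rm diag}(Q)$ is the diagonal
part of $Q$. For real $\tau\ge0$ put
\[
G_\tau=(I-pM)^{\lfloor\tau/p\rfloor}\quad(p>0),\qquad G_\tau=e^{-\tau M}\quad(p=0).
\]
If $G_\tau\to0$, which is automatic for $p=0$, the standard solution of the Stein
or Lyapunov equation reads
$\mathcal L^{-1}(B)=\int_0^\infty G_\tau^{\top}BG_\tau\,d\tau$. In that case we
define the nonnegative matrix
\[
K_{ij}=(1-p)\int_0^\infty\big[(MG_\tau)_{ij}\big]^2\,d\tau .
\]
The next lemma is a form of the mean-square small gain theorem (cf.\ Lu \&
Skelton [2002]). We include its short proof.

\begin{lemma}\label{gain}
The system (\ref{lin}) is stable in mean square if and only if $G_\tau\to0$ and
there is a positive vector $d$ with $\sum_id_iK_{ij}<d_j$ for all $j$. The last
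condition says that $K$ has spectral radius less than 1.
\end{lemma}

\begin{proof}
Let $G_\tau\to0$, and let $D$ be the diagonal matrix of a positive vector $d$.
Then $Q=\mathcal L^{-1}(M^{\top}DM)$ is positive definite. As $M$ commutes with
$G_\tau$, we have $(1-p)Q_{jj}=\sum_id_iK_{ij}$. Under the stated condition the
right side of (\ref{step}) is thus positive definite, and $\E[u^{\top}Qu]$ decays
geometrically.

Conversely, stability in mean square implies $\E A_t=(I-hM)^t\to0$, hence
$G_\tau\to0$. The matrix $Q=h\sum_{t\ge0}\E[A_t^{\top}M^{\top}MA_t]$ makes the
left side of (\ref{step}) equal to $hM^{\top}M$. So $\mathcal L(Q)=M^{\top}DM$
with $d_j=1+(1-p)Q_{jj}$, and therefore $d_j=1+\sum_id_iK_{ij}$.
\end{proof}

Let $\gamma_\tau(z)$ be the scalar function obtained from $G_\tau$ by replacing
$M$ with $\mu(z)$. It tends to zero if and only if $N(z)>0$, and then
\begin{equation}\label{scalar}
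(1-p)\int_0^\infty|\mu(z)\gamma_\tau(z)|^2\,d\tau=H(z).
\end{equation}
For a translation invariant $P$, Parseval's identity shows that every column sum
of $K$ equals $n^{-1}\sum_mH(z_m)$. Thus (\ref{lattice}) characterizes the
mean-square stability of (\ref{lin}) on such a network, for every $\eps$. Lemma
\ref{global} transfers it to the nonlinear system when $\eps>\eps_{lb}$.

\subsection{The Least Favorable Networks}

A general network need not be diagonalizable, and its eigenvalues give no access
to $K$. The central step is to replace $P$ by the shift along the paths of its
Markov chain. This bounds $K$ in terms of return probabilities only.

\begin{lemma}\label{path}
Let $p(\omega+\eps)<2$. Then $N>0$ on the closed unit disc, and $G_\tau\to0$ on
every network. For each site $j$ there is a probability measure $\nu_j$ on
$[-\pi,\pi]$ with $\int\cos(k\varphi)\,d\nu_j=(P^k)_{jj}$ for all $k\ge0$, such
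that
\begin{equation}\label{pathbound}
\sum_i\pi_iK_{ij}\le\pi_j\int H(e^{\ii\varphi})\,d\nu_j(\varphi).
\end{equation}
\end{lemma}

\begin{proof}
For $p>0$ and $|z|\le1$ we have $|1-p\mu(z)|\le|1-p\omega|+p\eps<1$. For $p=0$ we
have $\re\mu(z)\ge\omega-\eps>0$. This proves the first two claims.

Expand the entire function $\mu(z)\gamma_\tau(z)=\sum_{k\ge0}b_k(\tau)z^k$. Its
coefficients are real and absolutely summable, and $MG_\tau=\sum_kb_k(\tau)P^k$.
Let $(Z_k)$ be the stationary Markov chain with transition matrix $P$, and let
$Y_k$ be the indicator of $Z_k=j$. Then
\[
(MG_\tau)_{ij}=\E\Big[\sum_kb_k(\tau)Y_k\ \Big|\ Z_0=i\Big],\qquad
\E[Y_kY_l]=\pi_j(P^{|k-l|})_{jj}.
\]
By Herglotz' theorem, the positive definite sequence $(P^{|k|})_{jj}$ consists of
the Fourier coefficients of a symmetric probability measure $\nu_j$. Jensen's
inequality gives
\[
\sum_i\pi_i\big[(MG_\tau)_{ij}\big]^2\le\E\Big(\sum_kb_k(\tau)Y_k\Big)^2
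=\pi_j\int\big|\mu(e^{\ii\varphi})\gamma_\tau(e^{\ii\varphi})\big|^2\,d\nu_j .
\]
Integrate over $\tau$ and use (\ref{scalar}).
\end{proof}

We now maximize the integral in (\ref{pathbound}), still assuming
$p(\omega+\eps)<2$. Put $c=1-p\omega$ and
\[
R=\sqrt{(2-p\omega)^2-p^2\eps^2}=\sqrt{4c+p^2S^2}.
\]
On the unit circle, $y=|\mu|^2=\omega^2+\eps^2-2\omega\eps\cos\varphi$ and
\begin{equation}\label{N}
N=\frac{cy+S^2}{\omega}=2\omega-p(\omega^2+\eps^2)-2\eps c\cos\varphi,\qquad
N(1)N(-1)=S^2R^2 .
\end{equation}
The sign of $c$ decides which network is least favorable.

\medskip\noindent\emph{The case $c>0$.} By (\ref{N}), $1/N$ is a multiple of a
Poisson kernel with some parameter $0<\varrho<1$, and
\[
H=\frac{1-p}{c}\Big(\omega-\frac{S^2}N\Big)
=\frac{1-p}{c}\Big(\omega-\frac SR\Big(1+2\sum_{k\ge1}\varrho^k\cos k\varphi\Big)\Big).
\]
All return probabilities $(P^k)_{jj}$ are nonnegative, and some with $k\ge1$ are
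positive. Hence
\begin{equation}\label{Hring}
\int H\,d\nu_j<H_\infty:=\frac{1-p}{c}\Big(\omega-\frac SR\Big),
\end{equation}
where $H_\infty$ is the mean of $H$ over the circle. Using $(1-p)\omega-c=a$ and
$(1-p)^2S^2-a^2R^2=cF_1$, we obtain
\begin{equation}\label{idring}
1-H_\infty=\frac{F_1}{R\,(aR+(1-p)S)} .
\end{equation}

\medskip\noindent\emph{The case $c\le0$.} Now $H=(1-p)\omega y/(cy+S^2)$ is convex
in $y$, hence in $\cos\varphi$. Therefore
\[
H(e^{\ii\varphi})\le\frac{1+\cos\varphi}2H(1)+\frac{1-\cos\varphi}2H(-1).
\]
Since $\int\cos\varphi\,d\nu_j=P_{jj}=0$, it follows that
\begin{equation}\label{Hpair}
\int H\,d\nu_j\le H_2:=\frac{H(1)+H(-1)}2=\frac{(1-p)(2\omega-pS^2)}{R^2},\qquad
1-H_2=\frac{F_2}{R^2}.
\end{equation}
The two formulas for $H_2$ hold for either sign of $c$.

\begin{proof}[Proof of Theorem \ref{T1}]
We use the following identities, which are checked by expansion:
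\begin{gather}
F_2=(1-a)(2-p\omega)-p\eps^2=2(1-a)c+p(1-a^2-\eps^2),\label{id1}\\
pF_1=(1-p+pa)F_2-2(1-a)(1-p)c.\label{id2}
\end{gather}

Suppose $a<1$, $F_1\ge0$ and $F_2>0$. Then $2-p\omega>0$, and (\ref{id1}) with
$1-a<\eps$ gives $p(\omega+\eps)<2$. By (\ref{pathbound}) and
(\ref{Hring})--(\ref{Hpair}), we have $\sum_i\pi_iK_{ij}<\pi_j$ for every network
and every $j$. Lemma \ref{gain} with $d=\pi$ and Lemma \ref{global} with $s=2$
now give (\ref{ms}).

Conversely, suppose (\ref{ms}) holds on every network. By Lemma \ref{global},
(\ref{lin}) is stable in mean square on all directed rings, so (\ref{lattice})
holds with $z_m=e^{2\pi\ii m/n}$ for every $n\ge2$. For $n=2$ this says
$p(\omega+\eps)<2$ and $H_2<1$. Hence $F_2>0$, and $a<1$ by (\ref{id1}). If
$c>0$, letting $n\to\infty$ gives $H_\infty\le1$, that is, $F_1\ge0$. If $c\le0$,
then $F_1>0$ follows from (\ref{id2}).

To solve the conditions, put $q=1-\eps$. Then
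\begin{align*}
F_1/q&=(r-1)\big(2+(r-3)q\big)\big(1-p+p(r-2)q\big)-4(r-2)^2q,\\
F_2&=2(1-p)-2(r-2-p)q+p(r-1)(r-3)q^2 .
\end{align*}
Both expressions are convex in $q$ and positive at $q=0$. At $q=1/(r-2)$, where
$a=1$, we have $F_1=-\eps^2$ and $F_2=-p\eps^2$. So each has exactly one zero,
$q_1$ and $q_2$ respectively, in $(0,1/(r-2)]$, and $q_1<1/(r-2)$. The conditions
of the theorem amount to $q\le q_1$ and $q<q_2$. Thus $\eps_*=1-\min(q_1,q_2)$.

For $p=0$ we have $q_1<q_2=1/(r-2)$. For $p>0$, note that $1-a^2-\eps^2$ has the
sign of $q_0-q$, where $q_0=2/(1+(r-2)^2)$, and that $c=1-p/p_0$ at $q_0$. By
(\ref{id1}), evaluated first at $q_0$ and then at $q_2$, the numbers $p_0-p$,
$q_2-q_0$ and $c(q_2)$ have the same sign. By (\ref{id2}), $F_1(q_2)$ has the
opposite sign. Hence $q_2-q_1$ has the sign of $p_0-p$, which identifies the two
branches and their extremal networks.
\end{proof}

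\subsection{The Role of Detailed Balance}

From here on $p=0$. The matrices in (\ref{lin}) are $T_i=I-e_ie_i^{\top}M$, where
$e_i$ is the $i$-th unit vector. They have determinant $-a$, and therefore
\begin{equation}\label{det}
\lambda\ge n^{-1}\log a .
\end{equation}
They have no common invariant subspace other than $0$ and $\mathbb R^n$. Indeed,
an invariant subspace which contains some $u\ne0$ contains each $e_i$ with
$(Mu)_i\ne0$, and there is such an $i$. With $e_i$ it contains each $e_j$ with
$P_{ji}>0$, and so it contains all unit vectors.

We need two theorems on products $A_t$ of independent matrices, drawn from a
fixed finite set of invertible matrices with positive probabilities.
\begin{itemize}
\item[(A)] If there is no common nonzero proper invariant subspace, then
$t^{-1}\log|A_tu|\to\lambda$ almost surely for every $u\ne0$ (Furstenberg \&
Kifer [1983]).
\item[(B)] If the matrices have determinant 1, and the group they generate is
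unbounded and permutes no finite nonempty family of nonzero proper subspaces,
then $\lambda>0$ (Furstenberg [1963]).
\end{itemize}

\begin{lemma}\label{expand}
If $\lambda>0$, there is $k$ such that $\psi_k(u):=\E\log|A_ku|\ge2$ for all unit
vectors $u$.
\end{lemma}

\begin{proof}
We use the usual averaging argument. If the claim fails, there are unit vectors
$u_t$ with $\psi_t(u_t)<2$. Let $\rho_t$ be the average, over $0\le m<t$, of the
laws of $A_mu_t/|A_mu_t|$. Then $\int\psi_1\,d\rho_t=\psi_t(u_t)/t$. A weak limit
point $\rho$ is stationary for the induced chain on the sphere and satisfies
$\int\psi_1\,d\rho\le0$. By stationarity,
$\int\psi_1\,d\rho=m^{-1}\int\psi_m\,d\rho$ for all $m$. The right side tends to
$\lambda>0$ by (A) and bounded convergence, a contradiction.
\end{proof}

At $\eps=\eps_{lb}$ we have $a=1$, and each $T_i$ is a reflection. It reverses
$e_i$ and fixes the hyperplane $(Mu)_i=0$. The relation between invariant forms
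of such a group and the symmetrizability of $M$, used in the next proof, is
classical (cf.\ Vinberg [1971]).

\begin{lemma}\label{reflect}
If $\eps=\eps_{lb}$ and $P$ does not obey detailed balance, then $\lambda>0$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group generated by the $T_i$. If $\Gamma$ were bounded, it
would preserve a positive definite form $Q$. Then $e_i$ would be $Q$-orthogonal
to the hyperplane fixed by $T_i$, so that $e_i^{\top}Q=d_ie_i^{\top}M$ with
$d_i=Q_{ii}/2>0$. Symmetry of $Q$ would give $d_iP_{ij}=d_jP_{ji}$, which is
detailed balance. Hence $\Gamma$ is unbounded.

Next, consider a family of nonzero proper subspaces with pairwise trivial
intersections which is permuted by $\Gamma$. It must consist of lines. For a
member of dimension at least 2 meets the fixed hyperplane of each $T_i$
nontrivially, and would therefore be invariant under all $T_i$.

Suppose now that some nonzero proper subspace has a finite orbit under $\Gamma$,
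and take one of least dimension. The members of its orbit intersect trivially by
minimality. So they are lines, and they span $\mathbb R^n$. The subgroup which
preserves each of these lines is normal, of finite index, and simultaneously
diagonalizable. It cannot consist of scalars, since these would be $\pm1$ and
$\Gamma$ would be finite. Its joint eigenspaces are thus proper subspaces which
are permuted by $\Gamma$, and so they are lines as well. They provide a real
basis whose axes are permuted by $\Gamma$. Because $T_i-I$ has rank one, $T_i$
acts on the axes as the identity or as a transposition. Consequently, for any
$i,j$, the matrix $(T_iT_j)^m$ is diagonal in this basis for some
$m\in\{1,2,3\}$.

Choose $i,j$ with $P_{ij}>0$. On the invariant plane spanned by $e_i$ and $e_j$,
the matrix of $T_iT_j$ is
\[
\begin{pmatrix}-1+\eps^2P_{ij}P_{ji}&-\eps P_{ij}\\ \eps P_{ji}&-1\end{pmatrix}.
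\]
If $P_{ji}=0$, this is a nontrivial Jordan block, and none of its powers is
diagonalizable. If $P_{ji}>0$, its determinant is 1 and its trace lies in
$(-2,-1)$. Its eigenvalues are then $e^{\pm\ii\vartheta}$ with
$2\pi/3<\vartheta<\pi$, and their $m$-th powers are not real for $m\le3$. Both
cases are contradictory, so no such subspace exists.

The products $T_iT_j$ have determinant 1 and generate a subgroup of index two in
$\Gamma$. It inherits both properties, and (B), applied to pairs of steps, gives
$\lambda>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(i) If $\lambda<0$, then $a<1$ by (\ref{det}), and $\E\log\|A_k\|<0$ for some $k$.
Hence $\E\|A_k\|^s<1$ for small $s>0$, so (\ref{lin}) is stable in $s$-th mean.
Lemma \ref{global} and the Borel--Cantelli lemma give global stabilization.

Let $\lambda>0$. Each update is at most two-to-one, so only countably many states
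are mapped exactly to $x_c{\bf1}$ by some word. Start from any other state, take
$k$ from Lemma \ref{expand}, and put $L_m=\log|u(mk)|$. Since the matrices $A_k$
are invertible, there is $\delta>0$ such that, whenever $|u(mk)|\le\delta$, the
increment $L_{m+1}-L_m$ is uniformly bounded and has conditional mean at least 1.
Center these increments, and replace them by zero when $|u(mk)|>\delta$. They
become bounded martingale differences, whose partial sums are almost surely
$o(m)$. On the event $u(t)\to0$ we would thus have $L_m\ge m-o(m)$ almost surely.
So this event has probability zero.

(ii) For $\eps<\eps_{lb}$, (\ref{det}) gives $\lambda>0$. Hence
$\eps_c\ge\eps_{lb}$ by (i), while $\eps_c\le\eps_*(r,0)$ by Theorem \ref{T1}.

Under detailed balance, the matrix $Q_{ij}=\pi_iM_{ij}$ is symmetric, and it is
positive definite because $M$ has positive eigenvalues. For this $Q$, the energy
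of the Ostrowski--Reich theorem, the quadratic form on the right side of
(\ref{step}) is $h(1-a)\sum_i\pi_i(Mu)_i^2$. So (\ref{lin}) is stable in mean
square for all $\eps>\eps_{lb}$, and Lemma \ref{global} gives
$\eps_c=\eps_{lb}$.

Without detailed balance, Lemmas \ref{reflect} and \ref{expand} give $\psi_k\ge2$
on the unit sphere at $\eps=\eps_{lb}$. By continuity, $\psi_k\ge1$ for all
nearby $\eps$, and then $\lambda\ge1/k$. This provides $\eps_1$, and
$\eps_c\ge\eps_1$ by (i).

(iii) Use the norm $|v|_\pi^2=\sum_i\pi_i|v_i|^2$, in which $P$ is a contraction.
Write $Me^{-\tau M}e_j=\omega e^{-\omega\tau}e_j+v(\tau)$. The Laplace transform
of $v$ is
\[
\hat v(\zeta)=-\frac{\eps\zeta}{\zeta+\omega}\,(\zeta+M)^{-1}Pe_j .
\]
The matrix $(\omega+M)^{-1}$ is nonnegative, so the cross term
$2\omega\pi_j\hat v_j(\omega)$ in $\int|Me^{-\tau M}e_j|_\pi^2\,d\tau$ is
nonpositive. For real $\kappa$, the Cauchy--Schwarz inequality gives
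$S|\kappa|+\eps\omega\le\omega|\ii\kappa+\omega|$, and thus
\[
|\kappa|\,\|(\ii\kappa+M)^{-1}\|_\pi\le\frac{|\kappa|}{|\ii\kappa+\omega|-\eps}
\le\frac\omega S .
\]
Moreover, $|Pe_j|_\pi^2\le\beta\pi_j$. Plancherel's theorem now yields
\[
\sum_i\pi_iK_{ij}\le\frac{\omega}{2}\Big(1+\frac{\beta\eps^2}{S^2}\Big)\pi_j .
\]
Under the hypothesis of (iii), $a<1$ and the right side is less than $\pi_j$, so
Lemmas \ref{gain} and \ref{global} apply. For $r=4$ we have $1-a=2\eps-1$, and
$\omega\eps^2/S^2=(3-2\eps)\eps^2/(3(1-\eps)(3-\eps))$. The latter increases with
$\eps$ and equals $1225/7488<1/6$ at $\eps=7/13$. This covers
$\frac12+\frac\beta{12}\le\eps\le\frac7{13}$, and Theorem \ref{T1} covers all
larger $\eps$.
\end{proof}

\section{Summary and Perspectives}

Inherent global stabilization has been established for logistic maps on
arbitrary strongly connected networks, under random updating with any degree of
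synchrony short of complete synchrony. The coupling strength which guarantees
it in mean square on all networks has been determined exactly. The least
favorable network is a long directed ring when few sites are updated together,
and a mutually coupled pair when many are.

For fully asynchronous updating, the onset of almost sure stabilization lies
between $\eps_{lb}$ and $\eps_*(r,0)$, that is, between $1/2$ and $7/13$ for
$r=4$. It equals $\eps_{lb}$ precisely under detailed balance. At that coupling
strength the linearized updates are reflections. With detailed balance they
conserve an energy, and without it their random products grow exponentially.

Several questions remain open. The threshold $\eps_*$ is sharp for convergence in
mean square, but for almost sure convergence we have only shown that it is
sufficient; the supremum of $\eps_c(P)$ over all networks is not determined here.
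The constants in (\ref{ms}) depend on the network, so that infinite lattices and
the growth of transients with system size require further arguments. Finally,
sweeps in a randomly permuted or value-dependent order lie outside the family of
updating rules treated in this paper.

\section{References}

\begin{description}

\item Abramson, G., \& Zanette, D.H.~[1998]: ``Globally coupled maps with
asynchronous updating'', arXiv:chao-dyn/9805015.

\item Atmanspacher, H., Filk, T., \& Scheingraber, H.~[2005]: ``Stability analysis
of coupled map lattices at locally unstable fixed points'', {\it European Physical
Journal B} {\bf 44}, 229; arXiv:nlin/0407014.

\item Atmanspacher, H., \& Scheingraber, H.~[2005]: ``Inherent global stabilization
of unstable local behavior in coupled map lattices'', {\it International Journal
of Bifurcation and Chaos} {\bf 15}, 1665; arXiv:nlin/0407008.

\item Bena\"\i m, M., \& Strickler, E.~[2019]: ``Random switching between vector
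fields having a common zero'', {\it Annals of Applied Probability} {\bf 29},
326--375.

\item Frommer, A., \& Szyld, D.B.~[2022]: ``On the convergence of randomized and
greedy relaxation schemes for solving nonsingular linear systems of equations'',
arXiv:2209.03757.

\item Furstenberg, H.~[1963]: ``Noncommuting random products'', {\it Transactions
of the American Mathematical Society} {\bf 108}, 377--428.

\item Furstenberg, H., \& Kifer, Y.~[1983]: ``Random matrix products and measures
on projective spaces'', {\it Israel Journal of Mathematics} {\bf 46}, 12--32.

\item Gonz\'alez-Avella, J.C., \& Anteneodo, C.~[2016]: ``Complete synchronization
equivalence in asynchronous and delayed coupled maps'', arXiv:1512.03760.

\item Hairer, M., \& Mattingly, J.C.~[2011]: ``Yet another look at Harris' ergodic
theorem for Markov chains'', in {\it Seminar on Stochastic Analysis, Random Fields
and Applications VI}, Birkh\"auser, Basel, pp.~109--117.

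\item Kaneko, K., ed.~[1993]: {\it Theory and Applications of Coupled Map
Lattices}, Wiley, New York.

\item Lale, S., Teke, O., Hassibi, B., \& Anandkumar, A.~[2020]: ``Stability and
identification of random asynchronous linear time-invariant systems'',
arXiv:2012.04160.

\item Lu, J., \& Skelton, R.E.~[2002]: ``Mean-square small gain theorem for
stochastic control: discrete-time case'', {\it IEEE Transactions on Automatic
Control} {\bf 47}, 490--494.

\item Lumer, E.D., \& Nicolis, G.~[1994]: ``Synchronous versus asynchronous
dynamics in spatially distributed systems'', {\it Physica D} {\bf 71}, 440--452.

\item Mehta, M., \& Sinha, S.~[2000]: ``Asynchronous updating of coupled maps leads
to synchronization'', {\it CHAOS} {\bf 10}, 350--358.

\item Morita, S., \& Chawanya, T.~[2002]: ``Collective motions in globally coupled
tent maps with stochastic updating'', arXiv:nlin/0109011.

\item Ostrowski, A.M.~[1954]: ``On the linear iteration procedures for symmetric
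matrices'', {\it Rendiconti di Matematica e delle sue Applicazioni} {\bf 14},
140--163.

\item Teke, O., \& Vaidyanathan, P.P.~[2019]: ``Random node-asynchronous updates on
graphs'', {\it IEEE Transactions on Signal Processing} {\bf 67}, 2794--2809.

\item Vigna, S.~[2014]: ``Supremum-norm convergence for step-asynchronous
successive overrelaxation on M-matrices'', arXiv:1404.3327.

\item Vinberg, E.B.~[1971]: ``Discrete linear groups generated by reflections'',
{\it Mathematics of the USSR -- Izvestiya} {\bf 5}, 1083--1119.

\end{description}
\end{document}
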